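# Exact prophet inequalities under comparative loss aversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Gardner and Weinberg studied a gambler with loss aversion $\lambda$ who compares each candidate with the best value seen so far in each of $k$ features. They proved that the competitive ratio is finite exactly when $\beta=\lambda(k-1)<1$. In that range they computed it for adversarial order, and up to constant factors for i.i.d. candidates.

We determine the adversarial ratios exactly for every $\lambda$, $k$ and horizon $n$. For i.i.d. candidates and $k\ge2$, we show that the ratio against a rational gambler is exactly $1/(1-\beta)$ for all $\beta<1$. The ratio against the prophet is also exactly $1/(1-\beta)$ when $0.53\le\beta<1$, and this extends to random order when $3/4\le\beta<1$. At $\beta=1$, the i.i.d. and random-order ratios are $(1+o(1))\ln n/\ln\ln n$. For $\beta>1$ they grow polynomially and sublinearly.

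## 1. Introduction

### The model

Independent integrable vectors $X_1,\dots,X_n\in\mathbb R_+^k$ with known laws arrive one at a time. Candidate $t$ has *value* $V_t=\|X_t\|_1$. The *reference point* $S_t$ is the coordinatewise maximum of $X_1,\dots,X_t$. A gambler with loss aversion $\lambda\ge0$ who stops at time $t$ receives
$$U_t=V_t-\lambda(\|S_t\|_1-V_t).$$
Selecting nothing gives $-\lambda\|S_n\|_1$, which is never better than selecting the last candidate. Put
$$\beta=\lambda(k-1),\qquad W=\sup_\tau \mathbb E U_\tau,\qquad G=\sup_\tau \mathbb E V_\tau,\qquad P=\mathbb E\max_t V_t .$$
The suprema are over stopping rules, and private randomization does not change them. Clearly $W\le G\le P$.

The *prophet ratio* $R_n$ and the *online ratio* $C_n$ are the suprema of $P/W$ and $G/W$ over nonzero instances with $n$ candidates. A superscript gives the arrival model:

- $\mathrm{adv}$: arbitrary laws in a fixed order;
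- $\mathrm{ro}$: arbitrary laws in uniformly random order;
- $\mathrm{iid}$: identical laws.

Dropping $n$ means taking the supremum over $n$. Both $R_n^{\rm iid}$ and $C_n^{\rm ro}$ lie between $C_n^{\rm iid}$ and $R_n^{\rm ro}$.

### Previous results

Kleinberg, Kleinberg and Oren [2] introduced the case $k=1$ and proved the tight bounds $2+\lambda$ and $1+\lambda$. The main theorem of Cai, Gardner and Weinberg [1] is
$$R^{\rm adv}=\frac{2+\lambda}{1-\beta},\qquad C^{\rm adv}=\frac{1+\lambda}{1-\beta}\qquad(\beta<1),\tag{1}$$
with both ratios infinite for $\beta\ge1$, even for i.i.d. candidates. To my knowledge, the bounds of [1] are the best known for $k\ge2$. The table compares them with ours.

| Setting | Known from [1] | This paper |
|---|---|---|
| adv, $\beta<1$ | supremum over $n$ | exact for every $n$ |
| adv, $\beta=1$ | $\Omega(n/k)$ | exact for every $n$ |
| adv, $\beta>1$ | $\Omega(\beta^{n/k-1})$ | exact for every $n$ |
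| $C^{\rm iid}$, $\beta<1$ | in $\left[\frac1{2(1-\beta)},\frac{1+\lambda}{1-\beta}\right]$ | exactly $\frac1{1-\beta}$ |
| $R^{\rm iid}$, $\beta<1$ | in $\left[\frac1{1-\beta},\frac{2+\lambda}{1-\beta}\right]$ | exactly $\frac1{1-\beta}$ if $\beta\ge0.53$ |
| iid, $\beta=1$ | $\Omega\big(\frac{\log n}{k\log\log n}\big)$ | $(1+o(1))\frac{\ln n}{\ln\ln n}$ |
| iid, $\beta>1$ | $\exp(\Omega(\sqrt{\log n}))$ | $n^{\Omega(1)}$ and $O(n^{\beta/(\beta+1)})$ |

We use one external theorem [3, 4, 5]. Over all $n$ and all nonnegative i.i.d. values, $\sup P/G=\kappa\approx1.3415$, where $\kappa$ solves
$$\int_0^1\frac{dz}{\kappa-1+z(1-\ln z)}=1.\tag{2}$$

### New results

Set $a_t=0$ for $t\le0$, and define
$$a_t=1+\lambda\sum_{j=1}^{k-1}a_{t-j}\quad(t\ge1),\qquad b_n=1+\lambda\sum_{j=1}^{k}a_{n-j}.$$

**Theorem 1.** For all $n,k\ge1$ and $\lambda\ge0$,
$$C_n^{\rm adv}=b_n,\qquad R_n^{\rm adv}=b_n+a_{n-1}.$$

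Letting $n\to\infty$ recovers (1) and the phase transition. For $\beta>1$, the base of the exponential growth is at least $\beta^{2/k}$, the square of the base in [1].

**Theorem 2.** For $k\ge2$ and $\beta<1$, we have $C^{\rm iid}=1/(1-\beta)$.

**Theorem 3.** Let $k\ge2$ and $\beta<1$.

- **(a)** If $\beta\ge0.53$, then $R^{\rm iid}=1/(1-\beta)$.
- **(b)** If $\beta\ge3/4$, then $R^{\rm ro}=C^{\rm ro}=1/(1-\beta)$.
- **(c)** There is $\beta_k\in[1-1/\kappa,\,0.53]$ such that $R^{\rm iid}=1/(1-\beta)$ if and only if $\beta\ge\beta_k$. As $k\to\infty$, we have $\beta_k\to1-1/\kappa\approx0.2546$, and for every fixed $\beta<1$,
$$R^{\rm iid}\to\max\{\kappa,\ 1/(1-\beta)\}.$$

So there is a second phase transition: above $\beta_k$, the prophet is no harder to compete with, in the worst case, than a rational gambler.

**Theorem 4.** Fix $k\ge2$ and $\lambda$, and let $n\to\infty$.

- **(a)** If $\beta=1$, each of $C_n^{\rm iid},R_n^{\rm iid},C_n^{\rm ro},R_n^{\rm ro}$ equals $(1+o(1))\ln n/\ln\ln n$.
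- **(b)** If $\beta>1$ and $\gamma\in(0,1)$, then
$$\beta<1+\gamma\ln\frac1\gamma+\frac{\gamma^2}{1-\gamma}\ \Longrightarrow\ R_n^{\rm ro}=O(n^\gamma),$$
$$\beta\ge\frac{(4k/\gamma)^\gamma}{1-\gamma}\ \Longrightarrow\ C_n^{\rm iid}=\Omega(n^\gamma).$$

The first condition in (b) holds for $\gamma=\beta/(\beta+1)$. The second holds for all small $\gamma$, and for $\gamma=1-4k/\beta$ when $\beta>4k$. Both right-hand sides are $1+(1+o(1))\gamma\ln(1/\gamma)$ as $\gamma\to0$. Hence, as $\beta\downarrow1$, the upper and lower exponents are both asymptotic to $(\beta-1)/\ln\frac1{\beta-1}$.

**What remains open.** We do not determine $R^{\rm iid}$ for fixed $k$ and $0<\beta<\beta_k$. In that range Theorem 2 and (2) give
$$\max\{\kappa,1/(1-\beta)\}\le R^{\rm iid}\le\kappa/(1-\beta).$$
The exact value of $\beta_k$, the random-order ratios for $\beta<3/4$, and the exact exponent in Theorem 4(b) also remain open.

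**Borrowed ideas.** The threshold-and-surplus calculation goes back to Samuel-Cahn [6] and is used in [1, 2]. Hard instances built from cyclic coordinate vectors and a rare final prize, and their conversion to i.i.d. instances, come from [1]. Time-dependent quantile rules are standard [5, 8]. Our Poisson simulation is a continuous form of the splitting argument in [7].

## 2. A scalar bound on utility

For a given rule, let $Y$ be the selected value, with $Y=0$ if nothing is selected. Let $r_1\ge r_2\ge\cdots$ be the values of the candidates that were seen and rejected, padded with zeros.

**Lemma 5.** The gambler's utility is at least
$$Y-\lambda(r_1+\dots+r_{k-1})-\lambda(r_k-Y)^+ .$$

*Proof.* Each coordinate of the reference point is attained by some candidate seen. So the reference point is dominated by the sum of at most $k$ distinct such candidates, and its norm is at most $r_1+\dots+r_{k-1}+\max(r_k,Y)$. The utility is $(1+\lambda)Y$ minus $\lambda$ times that norm. ∎

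## 3. Adversarial order: proof of Theorem 1

By induction, $(a_t)$ is nondecreasing. Fix $\theta>0$ and put $K=\theta(b_n-1)$. Suppose that $t\le n$ and $V_s\le\theta a_s$ for all $s<t$. If we stop at $t$, then $r_j\le\theta a_{t-j}$ for every $j$. Lemma 5 therefore gives
$$U_t\ge V_t-K,\tag{3}$$
$$U_t\ge\theta+(V_t-\theta a_t)\quad\text{if }V_t>\theta a_t.\tag{4}$$

**Prophet ratio.** Take $\theta>W$. Stop at the first $t<n$ with $V_t>\theta a_t$, and otherwise at $n$. Let $\pi_t$ be the probability of reaching time $t$, and put
$$\Delta=\sum_{t<n}\mathbb E(V_t-\theta a_t)^++\mathbb EV_n-\theta b_n .$$
By (3), (4) and independence,
$$W\ge\theta+\sum_{t<n}\pi_t\,\mathbb E(V_t-\theta a_t)^++\pi_n(\mathbb EV_n-\theta b_n)\ge\theta+\pi_n\Delta .$$
Since $W<\theta$, we have $\Delta<0$. On the other hand,
$$\max_tV_t\le\theta a_{n-1}+\sum_{t<n}(V_t-\theta a_t)^++V_n .$$
Thus $P\le\theta(a_{n-1}+b_n)$. Let $\theta\downarrow W$.

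**Online ratio.** Let $G_n=\mathbb EV_n$ and $G_t=\mathbb E\max(V_t,G_{t+1})$, so that $G=G_1$. We claim that after any history with $V_s\le\theta a_s$ for all $s<t$, the biased gambler can obtain expected utility at least $\min(\theta,G_t-K)$.

For $t=n$ this follows from (3). For $t<n$ we use backward induction.

- If $G_{t+1}-K\ge\theta$, accept exactly when $V_t>\theta a_t$. Acceptance yields at least $\theta$ by (4), and continuation yields at least $\theta$ by induction.
- If $G_{t+1}-K<\theta$, accept when $V_t>\theta a_t$ or $V_t\ge G_{t+1}$. By (3), (4) and induction, the conditional expected utility is in every case at least $\max(V_t,G_{t+1})-K$. Its mean is $G_t-K$.

This proves the claim. Taking $t=1$ and $\theta=G/b_n$ gives $W\ge G/b_n$.

**Tightness.** Index the unit vectors $e_j$ modulo $k$. For $t<n$ let $X_t=a_te_t$. The coordinates of $S_t$ are then $a_t,\dots,a_{t-k+1}$, so $U_t=1$. Let $X_n=(b_n/\delta)e_n$ with probability $\delta$, and $X_n=0$ otherwise. Then $\mathbb EU_n=1+\delta\lambda a_{n-k}$, and so
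$$W=1+\delta\lambda a_{n-k},\qquad G\ge b_n,\qquad P=b_n+(1-\delta)a_{n-1}.$$
Let $\delta\downarrow0$. ∎

**Growth in $n$.**

- If $\beta<1$, then $a_n\uparrow1/(1-\beta)$, which gives (1).
- If $\beta=1$, the sequence $2t/k$ satisfies the same recurrence as $a_t$. Their difference is an average of its previous terms, so $a_n=2n/k+O(1)$.
- If $\beta>1$, the positive sequence $a_t+1/(\beta-1)$ satisfies the homogeneous recurrence. Hence $a_n=\Theta(\xi^n)$, where $\xi>1$ solves $\lambda\sum_{j=1}^{k-1}\xi^{-j}=1$. The AM–GM inequality gives $\xi\ge\beta^{2/k}$.

## 4. The i.i.d. online ratio: proof of Theorem 2

From now on $k\ge2$, so $\lambda\le\beta$. We show that the biased gambler can simply copy the rational one.

Let $V$ have the common value distribution $F$. Define
$$\theta_n=0,\qquad\theta_{t-1}=\mathbb E\max(V,\theta_t),\qquad d_t=\theta_{t-1}-\theta_t=\mathbb E(V-\theta_t)^+ .$$
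For $0\le t<n$, let $\tau_t$ be the first $s>t$ with $V_s>\theta_s$, or $n$ if there is none. Then $\mathbb EV_{\tau_t}=\theta_t$. The rule $\tau=\tau_0$ is optimal for the rational gambler, and $\theta_0=G$.

**Lemma 6.** Under $\tau$, we have $\mathbb E(r_2-V_\tau)^+\le G-\mathbb Er_1$.

*Proof.* Write $V_t=F^{-1}(Z_t)$ with $Z_t$ independent and uniform on $(0,1)$. Put $F_t=F(\theta_t)$, so that $V_t\le\theta_t$ if and only if $Z_t\le F_t$. The sequence $F_t$ is nonincreasing. Let $c_t=d_tF_t^{t-1}$, with $c_1=d_1$. We show that $\sum_t c_t$ lies between the two sides.

*The right side.* Since $r_1\le\theta_1$, telescoping gives $G-r_1\ge\sum_{t=1}^nd_t\mathbf 1\{r_1\le\theta_t\}$. If $V_1,\dots,V_{t-1}\le\theta_t$, then every rejected value is at most $\theta_t$. Hence
$$G-\mathbb Er_1\ge\sum_{t=1}^nc_t .$$

*The left side.* Suppose $r_2>V_\tau$. Then $\tau\ge3$. Let $z$ be the second largest of $Z_1,\dots,Z_{\tau-1}$. We have $z\le F_2$. We also have $z>F_\tau$, because $r_2>V_\tau\ge\theta_\tau$. So $F_{t+1}<z\le F_t$ for some $2\le t<\tau$.

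A candidate rejected at a time $s>t$ has $Z_s\le F_{t+1}<z$. Therefore $z$ equals $z_t$, the second largest of $Z_1,\dots,Z_t$. Moreover $r_2\le\theta_t$ and $\tau=\tau_t$. This proves
$$(r_2-V_\tau)^+\le\sum_{t=2}^{n-1}\mathbf 1\{F_{t+1}<z_t\le F_t\}\,(\theta_t-V_{\tau_t})^+ .\tag{5}$$

The two factors in each term are independent. We may assume $F_{t+1}<1$, since otherwise the term vanishes. The rule $\tau_t$ has mean $\theta_t$ and never rejects a value above $\theta_t$. At each step it stops with probability at least $1-F_{t+1}$. Thus
$$\mathbb E(\theta_t-V_{\tau_t})^+=\mathbb E(V_{\tau_t}-\theta_t)^+=d_t\,\mathbb E(\tau_t-t)\le\frac{d_t}{1-F_{t+1}} .$$
The density of $z_t$ is $t(t-1)z^{t-2}(1-z)$, so
$$\Pr(F_{t+1}<z_t\le F_t)\le(1-F_{t+1})\,t\,(F_t^{t-1}-F_{t+1}^{t-1}).$$
Finally, for $1\le t<n$,
$$d_t=\mathbb E[\max(V,\theta_t)-\max(V,\theta_{t+1})]\ge F_{t+1}d_{t+1}.$$
So term $t$ of (5) has mean at most $t(c_t-c_{t+1})$, and also $c_1\ge c_2$. Summing,
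$$\mathbb E(r_2-V_\tau)^+\le\sum_{t=1}^{n-1}t(c_t-c_{t+1})\le\sum_{t=1}^nc_t.\qquad∎$$

By Lemmas 5 and 6,
$$W\ge G-\beta\,\mathbb Er_1-\beta\,\mathbb E(r_2-V_\tau)^+\ge(1-\beta)G .$$

For tightness we use the conversion of [1]. Let each candidate equal $a_ie_i$ with probability proportional to $\delta^i$, for $1\le i\le m$. In an infinite sample, these vectors first appear in the order $1,\dots,m$ with probability
$$\prod_{i=1}^m\frac{\delta^i}{\sum_{j=i}^m\delta^j}\ge(1-\delta)^m .$$
On this event every $U_t\le1$, by the computation in Section 3. Hence $W\le1+m\delta a_m$ for all $n$, while $G\to a_m$ as $n\to\infty$. Letting $\delta\to0$ and then $m\to\infty$ gives $C^{\rm iid}\ge1/(1-\beta)$. ∎

This also proves the lower bounds in Theorem 3(a) and (b).

## 5. The i.i.d. prophet ratio

### 5.1 Decomposition into levels

Fix a rule and a level $v\ge0$. Call a candidate *good* if its value exceeds $v$, and let $N$ be the number of good candidates rejected. The bound in Lemma 5 is the integral over $v$ of
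$$\mathbf 1\{Y>v\}-\lambda\min(N,k-1)-\lambda\mathbf 1\{N\ge k,\ Y\le v\}.$$
Let $u=u(v)$ be the mean of this expression, and let $M=\max_tV_t$. Then
$$W\ge\int_0^\infty u(v)\,dv,\qquad P=\int_0^\infty\Pr(M>v)\,dv .$$
So it suffices to compare $u(v)$ with $\Pr(M>v)$ at each level. Define
$$p=\Pr(Y>v),\quad\rho=\Pr(N\ge1),\quad f=\Pr(N\ge1,Y\le v),\quad g=\Pr(N=0,Y>v).$$
Since $p=g+\rho-f$ and $f\le1-p$, we have three bounds:
$$u\ge p-\beta\rho-\lambda f=g-(\beta-1)\rho-(1+\lambda)f,\tag{6}$$
$$u\ge1-\beta+\beta(1-\rho)-(1+\lambda)(1-p),\tag{7}$$
$$u\ge p-\lambda\,\mathbb EN.\tag{8}$$

Inequality (7) is the source of the exact constant. We choose rules for which the chance $1-\rho$ of rejecting no good candidate pays for the chance $1-p$ of failing to select one.

### 5.2 Poisson rules

Take a unit-rate Poisson process of points $(t,y)\in(0,1]\times(0,\infty)$. Call $t$ the time and $y$ the rank, and give the point the value $F^{-1}(e^{-y/n})$. The largest values in the $n$ time strips $(\frac{i-1}n,\frac in]$ are i.i.d. with law $F$. So, on seeing $V_i$, the gambler can sample strip $i$ conditionally on its largest value being $V_i$. The strips together form the Poisson process.

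Let $h\ge0$ be locally bounded on $[0,1)$, with $\int_0^1h=\infty$. The Poisson rule accepts the first point with $y\le h(t)$. The gambler accepts the candidate whose strip contains that point. The gambler's value is at least that point's value, and every value the gambler rejects is the value of a rejected point.

A point is good exactly when $y<q$, where $q=-n\ln F(v)$. Also $\Pr(M>v)=1-e^{-q}$. If $q=\infty$, then $p=1$ and (7) gives $u\ge1-\beta$. So assume $q<\infty$, and put $s(t)=\exp(-\int_0^th)$. Then
$$p\ge\int_0^1\min(q,h)\,s\,dt=1-\int_0^1(h-q)^+s\,dt .\tag{9}$$
If $h\ge A>0$ everywhere, then also
$$1-\rho\ge\min(1,A/q).\tag{10}$$
Indeed, the earliest good point, if there is one, has rank uniform on $(0,q)$. If that rank is at most $A$, no good point is rejected.

### 5.3 Proof of Theorem 3(a)

Take $h(t)=\max\{A,1/(1-t)\}$ with $A=7/5$, and put $\eta=e^{1-A}/2<0.336$. Then $s(t)=e^{-At}$ for $t\le1-1/A$, and $s(t)=2\eta A(1-t)$ afterwards.

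If $q\le A$, then $\rho=f=0$. By (6) and (9),
$$u\ge q\int_0^1s\,dt=\frac{1-\eta}{A}\,q\ge0.47q\ge(1-\beta)(1-e^{-q}).$$
If $q>A$, then (9) gives
$$1-p\le2\eta A\int_{1-1/q}^1\big(1-q(1-t)\big)\,dt=\frac{\eta A}q .$$
By (7) and (10),
$$u\ge1-\beta+\frac Aq\big(\beta-(1+\beta)\eta\big)\ge1-\beta ,$$
where the last step uses $\beta\ge0.53$. Integrating over $v$ gives $W\ge(1-\beta)P$. ∎

### 5.4 Proof of Theorem 3(c)

**Existence of $\beta_k$.** Fix $k$ and an instance. As a supremum of affine functions of $\beta$, the quantity $W-(1-\beta)P$ is convex in $\beta$, and it is continuous. It is at most $0$ at $\beta=0$. So if it is nonnegative at some $\beta>0$, it is nonnegative at every larger $\beta$.

Since $W\le G$, we always have $R^{\rm iid}\ge\kappa$. Together with (a), this shows that the set of $\beta<1$ with $R^{\rm iid}=1/(1-\beta)$ is an interval $[\beta_k,1)$, where $1-1/\kappa\le\beta_k\le0.53$.

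**The limit.** Put $c=1/\kappa$ and fix $\beta\in(1-c,1)$. We show that $\beta_k\le\beta$ for large $k$.

We start from the Hill–Kertz schedule. Define
$$\sigma(y)=1-c+c(1+y)e^{-y},\qquad T(y)=\int_0^y\frac{ce^{-x}}{\sigma(x)}\,dx .$$
Substituting $z=e^{-x}$ in (2) shows that $T(\infty)=1$. Let $h_0=T^{-1}$. Since $\sigma(0)=1$ and $\sigma'(y)=-cye^{-y}$, we have $\exp(-\int_0^{T(y)}h_0)=\sigma(y)$.

Choose $y_0\ge1$ and $\varepsilon\in(0,1)$, and put $t_0=T(y_0)$. Use the rule
$$h(t)=\max(\varepsilon,h_0(t))\quad(t\le t_0),\qquad h(t)=\frac2{1-t}\quad(t>t_0).$$
Restricting the first integral in (9) to $[0,t_0]$ gives
$$p\ge ce^{-\varepsilon}\int_0^{y_0}\min(q,y)e^{-y}dy\ge ce^{-\varepsilon}\big(1-2(1+y_0)e^{-y_0}\big)(1-e^{-q}).$$
Here we used $\min(q,y)\le2y(1-e^{-q})$ for $y\ge1$. Fix $y_0$ large and $\varepsilon$ small so that $p\ge c'(1-e^{-q})$ for some $c'>1-\beta$. These choices do not depend on $k$.

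For $q\ge\max\{y_0,2/(1-t_0)\}$, every point accepted before time $1-2/q$ is good. Hence
$$1-p\le s(1-2/q)\le\frac4{q^2(1-t_0)^2}.$$
Also $1-\rho\ge\varepsilon/q$ by (10), and $1+\lambda\le2$. By (7), there is $q_0$, independent of $k$, such that $u\ge1-\beta$ for all $q\ge q_0$.

For $q\le q_0$, we have $\mathbb EN\le n(1-F(v))\le q\le(1+q_0)(1-e^{-q})$. By (8),
$$u\ge\big(c'-\lambda(1+q_0)\big)(1-e^{-q}).$$
Since $\lambda=\beta/(k-1)$, this is at least $(1-\beta)(1-e^{-q})$ for large $k$. Thus $\beta_k\to1-c$.

The stated limit of $R^{\rm iid}$ follows for $\beta>1-c$. For $\beta\le1-c$ it follows because $R^{\rm iid}$ is at least $\kappa$ and is nondecreasing in $\beta$. ∎

## 6. Random order

In this section $i$ indexes the distributions rather than the arrival positions. The gambler draws $n$ uniform times in $[0,1]$, sorts them, and assigns them to the candidates in order of arrival. Each candidate $i$ then has a uniform time $T_i$, and these times are independent of each other and of the values.

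Let $\mu$ be the sum of the laws of the $V_i$. With independent uniform tie-breakers $\zeta_i$, define ranks
$$Q_i=\mu((V_i,\infty))+\zeta_i\,\mu(\{V_i\}).$$
The probability integral transform for $\mu/n$ gives $\sum_i\Pr(Q_i\le y)=\min(y,n)$ for $y\ge0$.

At level $v$, now put $q=\sum_i\Pr(V_i>v)\le n$. Almost surely, candidate $i$ is good exactly when $Q_i\le q$. Also $\Pr(M>v)\le\min(1,q)$.

Given a function $h\ge0$, the gambler accepts the first candidate with $Q_i\le h(T_i)$, if there is one. This rule does not need to know which distribution a candidate came from.

**Lemma 7.** The probability of no acceptance by time $t$ is at most $\exp(-\int_0^t\min(h,n))$. Moreover,
$$g\ge\int_0^1\min(q,h(t))\exp\Big(-\int_0^t\frac{\max(q,h(x))}{1-x}\,dx\Big)dt .\tag{11}$$

*Proof.* The first probability is $\prod_i\big(1-\int_0^t\Pr(Q_i\le h(x))\,dx\big)$. Apply $1-z\le e^{-z}$.

For (11), put $w_j(t)=\int_0^t\Pr\big(Q_j\le\max(q,h(x))\big)dx\le t$. Suppose that candidate $i$ arrives at time $t$ with $Q_i\le\min(q,h(t))$, and that no earlier candidate $j$ has $Q_j\le\max(q,h(T_j))$. Then $i$ is good and is accepted, and $N=0$. These events are disjoint for different $i$. Summing over $i$ and inserting the missing factor $1-w_i(t)\le1$ gives
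$$g\ge\int_0^1\min(q,h(t))\prod_j(1-w_j(t))\,dt .$$
Finally, for almost every $t$,
$$-\frac d{dt}\ln\prod_j(1-w_j)=\sum_j\frac{w_j'}{1-w_j}\le\frac{\max(q,h(t))}{1-t}.\qquad∎$$

### 6.1 Proof of Theorem 3(b)

Take $h(t)=\max\{A,1/(1-t)\}$ with $A=9/4$. If $q\le A$, then $\rho=f=0$, and (6) and (11) give
$$u\ge q\int_0^{1-1/A}(1-t)^Adt=q\,\frac{1-A^{-A-1}}{A+1}\ge\frac q4\ge(1-\beta)q .$$

Now let $A<q\le n$. Any candidate accepted by time $1-1/q$ is good. So Lemma 7 gives $1-p\le Ae^{1-A}/q$.

No good candidate is rejected if the earliest good candidate has rank at most $A$. Let $K_i$ count the good candidates other than $i$. By independence and Jensen's inequality,
$$1-\rho\ge\sum_i\Pr(Q_i\le A)\,\mathbb E\frac1{1+K_i}\ge\frac A{1+q}\ge\frac9{13}\cdot\frac Aq .$$
Since $e^{1-A}<0.29$ and $\beta\ge3/4$, inequality (7) gives
$$u\ge1-\beta+\frac Aq\Big(\frac{9\beta}{13}-0.29(1+\beta)\Big)\ge1-\beta .$$
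Hence $W\ge(1-\beta)P$. ∎

### 6.2 Upper bounds in Theorem 4

Let $\beta\ge1$. We now use thresholds that rise over time.

Let $h_0$ be positive, continuous and strictly decreasing on $(0,1]$, with $h_0(0+)=\infty$ and $th_0(t)\le1$. For $2\le A<n$, put
$$h=\min\{n,\max(h_0,A)\},\qquad s(t)=\exp\Big(-\int_0^th\Big).$$
For $q\in[A,n]$, define $t_q$ by $h_0(t_q)=q$. Note that $t_q\le1/q$.

For $x\le1/\max(q,A)$ we have $x\max(q,h(x))\le1$. Writing $\frac1{1-x}=1+\frac x{1-x}$, we see that for $t\le1/\max(q,A)$ the exponential in (11) is at least
$$(1-1/A)\exp\Big(-\int_0^t\max(q,h)\Big).$$

If $q\le A$, then $\rho=f=0$. Since $s(1/A)\ge s(t_A)/e$, we get
$$u\ge g\ge\frac q2\int_0^{1/A}s\,dt\ge\frac{q\,s(t_A)}{2eA}.\tag{12}$$
If $A<q\le n$, splitting (11) at $t_q$ gives
$$g\ge\Big(1-\frac1A\Big)\Big[q\int_0^{t_q}s\,dt+s(t_q)\int_{t_q}^{1/q}h_0(t)e^{-qt}dt\Big].\tag{13}$$
A good candidate can be rejected only after time $t_q$. Since $h$ is nonincreasing, any candidate accepted after such a rejection is good. So the event defining $f$ implies that nothing is accepted. By Lemma 7,
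$$\rho\le s(t_q),\qquad f\le s(1)\le e^{1-A}s(t_q).\tag{14}$$
We also use the following consequence of $e^{-qt}\ge1-qt$:
$$\int_{t_q}^{1/q}e^{-qt}\,\frac{dt}t\ge\ln\frac1{qt_q}-1.\tag{15}$$

**The case $\beta=1$.** For large $n$, put
$$L=\ln n,\quad D=\frac L{\ln L},\quad A=\sqrt L,\quad\ell(t)=D+\ln\frac1t,\quad h_0(t)=\frac1{t\,\ell(t)} .$$
Then $qt_q=1/\ell(t_q)$. In particular $\ell(t_n)=D+L+\ln\ell(t_n)$, so $\ell(t_n)\sim L$. On $[t_n,t_A]$ we have $s(t)=\alpha\,\ell(t)$, where $\alpha=e^{-nt_n}/\ell(t_n)\sim1/L$.

For $q>A$ and $t\ge t_q$, we have $s(t_q)h_0(t)\ge\alpha/t$. So (6) and (13)–(15) give, uniformly in $q$,
$$u\ge(1-1/A)\,\alpha(\ln D-1)-2e^{1-A}=(1-o(1))\frac{\ln L}L .$$
For $q\le A$, inequality (12) gives $u\ge q\alpha D/(2eA)$. This is at least $q\ln L/L$ for large $n$. Integrating over $v$ gives $W\ge(1-o(1))P\ln\ln n/\ln n$.

**The case $\beta>1$.** Put $\psi=\gamma\ln(1/\gamma)+\gamma^2/(1-\gamma)$ and assume $\psi>\beta-1$. Choose a constant $A\ge2$ such that
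$$\delta:=(1-1/A)\psi-(\beta-1)-(1+\lambda)e^{1-A}>0 .$$
Take $h_0(t)=\gamma/t$. Then $t_q=\gamma/q$, and $s(t)=e^{-\gamma}(t/t_n)^{-\gamma}$ on $[t_n,t_A]$. In particular $s(t_q)=e^{-\gamma}(q/n)^\gamma$. For $q>A$,
$$q\int_{t_n}^{t_q}s\,dt\ge\frac\gamma{1-\gamma}\Big(s(t_q)-\frac qn\Big).$$
Combining this with (6) and (13)–(15) gives
$$u\ge\delta\,s(t_q)-\frac\gamma{1-\gamma}\cdot\frac qn .$$
Together with (12), this shows that for some constant $\delta'>0$ and all levels,
$$u\ge\delta'n^{-\gamma}\min(1,q)-\frac\gamma{1-\gamma}\cdot\frac qn .$$
The integral of $q/n$ over $v$ is $\frac1n\sum_i\mathbb EV_i$. This is the expected utility of accepting the first arrival, so it is at most $W$. Therefore $W\ge\delta'n^{-\gamma}P-\frac\gamma{1-\gamma}W$, and $P/W=O(n^\gamma)$. ∎

## 7. Lower bounds in Theorem 4

Let $Z_t$ be uniform on $(0,1)$ and let $J_t$ be uniform on $\{1,\dots,k\}$, all independent. Put
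$$y_{t,j}=\min\big(\{1\}\cup\{Z_s:s\le t,\ J_s=j\}\big).$$
Both instances have the form $X_t=V_te_{J_t}$. Hence
$$U_t\le V_t-\frac{\beta}{k-1}\sum_{j\ne J_t}S_{t,j}.\tag{16}$$

**The case $\beta=1$.** Let $V_t=\ln(1/Z_t)$, so that $e^{-S_{t,j}}=y_{t,j}$. Let $B_t$ be the average of $S_{t-1,j}$ over $j\ne J_t$. Then $B_t$ is independent of $V_t$, and $U_t\le V_t-B_t$. By Jensen's inequality,
$$\mathbb Ee^{-B_t}\le\mathbb Ey_{t-1,1}=\int_0^1(1-z/k)^{t-1}dz\le k/t .$$
For any $x\ge0$, it follows that
$$W\le\mathbb E\max_tU_t\le x+\sum_t\mathbb E(V_t-B_t-x)^+\le x+e^{-x}k(1+\ln n).$$
So $W\le1+\ln(k(1+\ln n))$.

The rational thresholds of Section 4 satisfy $\theta_{t-1}=\theta_t+e^{-\theta_t}$, and hence $e^{\theta_{t-1}}\ge e^{\theta_t}+1$. Thus $G\ge\ln(n+1)$, and
$$C_n^{\rm iid}\ge\frac{\ln(n+1)}{1+\ln(k(1+\ln n))}=(1-o(1))\frac{\ln n}{\ln\ln n}.$$

**The case $\beta\ge(4k/\gamma)^\gamma/(1-\gamma)$.** Let $V_t=Z_t^{-\gamma}-1$, so that $S_{t,j}=y_{t,j}^{-\gamma}-1$. Define
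$$\bar y_t=\frac1k\sum_jy_{t,j},\qquad\Phi_t=\bar y_t^{-\gamma},\qquad B=2^{-\gamma}\beta,\qquad c=(1-\gamma)B .$$
The hypothesis says exactly that $c^{-1/\gamma}\le\gamma/(2k)$. The process $\Phi_t$ is integrable and nondecreasing.

The average of $y_{t,j}$ over $j\ne J_t$ is at most $2\bar y_t$. So (16) and Jensen's inequality give $U_t\le\beta-1+Z_t^{-\gamma}-B\Phi_t$. Since $B=c+\gamma B$, this implies
$$U_t\le\beta-1+\sum_{s=1}^t\Big[(Z_s^{-\gamma}-c\Phi_{s-1})^+-\gamma B(\Phi_s-\Phi_{s-1})\Big].\tag{17}$$

We show that the sum is a supermartingale. Condition on the first $s-1$ candidates and write $\bar y=\bar y_{s-1}$. Then
$$\mathbb E(Z_s^{-\gamma}-c\Phi_{s-1})^+\le\int_{c\Phi_{s-1}}^\infty x^{-1/\gamma}dx=\gamma B\,c^{-1/\gamma}\,\bar y^{1-\gamma}.$$
The expected decrease of $\bar y$ at step $s$ is $\frac1{2k^2}\sum_jy_{s-1,j}^2\ge\bar y^2/(2k)$. By convexity of $y\mapsto y^{-\gamma}$,
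$$\mathbb E(\Phi_s-\Phi_{s-1})\ge\frac\gamma{2k}\,\bar y^{1-\gamma}.$$
So each summand in (17) has nonpositive conditional mean. Optional stopping gives $W\le\beta-1$ for every $n$.

A rational gambler who accepts the first candidate with $Z_t\le1/n$ obtains at least $(1-1/e)(n^\gamma-1)$. Hence $C_n^{\rm iid}=\Omega(n^\gamma)$. This completes the proof of Theorem 4. ∎
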